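\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}

\title{A Short Inductive Proof for Testing $k$-Colorability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu recently showed that $O(k\log k/\eps)$ sampled vertices suffice to test $k$-colorability in the dense graph model. We give a one-page proof of this theorem. We allow a coloring to leave vertices uncolored, charge a penalty $d$ for each of them, and prove a single inequality by an induction that either deletes a vertex or lowers $d$ by one. No containers, fingerprints or encodings of the sample are needed. The proof shows that if a graph is $\eps$-far from being $k$-colorable, then $q$ random vertices induce a $k$-colorable subgraph with probability at most $2(2k)^ke^{-\eps q/4}$. This gives Xu's bound with a smaller constant.
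\end{abstract}

\section{Introduction}

For fixed $k\ge3$, recognizing $k$-colorable graphs is NP-complete~\cite{Karp}. Small subgraphs need not reveal the answer either: Erd\H{o}s~\cite{Erdos} found graphs of arbitrarily large chromatic number in which every subgraph on a small constant fraction of the vertices is $3$-colorable. The situation changes when every $k$-coloring has many monochromatic edges. In that case a random set of vertices of bounded size is likely to contain an obstruction, and the question is how large the set must be.

Call an $n$-vertex graph \emph{$\eps$-far from being $k$-colorable} if deleting fewer than $\eps n^2$ edges never makes it $k$-colorable. The \emph{sample complexity} $S_k(\eps)$ is the least $q$ for which, in every such graph, $q$ uniformly sampled vertices induce a non-$k$-colorable subgraph with probability at least $2/3$.

The first bounds independent of $n$ came from the regularity lemma, in work of Bollob\'as, Erd\H{o}s, Simonovits and Szemer\'edi~\cite{BESS} for $k=2$ and of R\"odl and Duke~\cite{RD} for general $k$. Goldreich, Goldwasser and Ron~\cite{GGR} gave the polynomial bound $\tilde O(k^2/\eps^3)$. Alon and Krivelevich~\cite{AK} lowered it to $O(k\log k/\eps^2)$ by branching over the colorings of the sample, and showed that $\Omega(1/\eps)$ vertices are necessary. Sohler~\cite{Sohler} reached nearly linear dependence on $1/\eps$ with the bound $\tilde O(k^6/\eps)$.

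The later improvements all use the container method, which goes back to Kleitman and Winston~\cite{KW}. Blais and Seth~\cite{BS1,BS2} proved $O(\frac k\eps\log^2\frac1\eps)$. Kushnir and Shapira~\cite{KS} proved $O(\frac k\eps\log\frac1\eps)$, along with the lower bound $\Omega(\log k/\eps)$. Finally, Xu~\cite{Xu} proved $O(\frac k\eps\log k)$, which determines the order of $S_k(\eps)$ for each fixed $k$. We give a short, self-contained proof of Xu's theorem in the following form.

\begin{theorem}\label{thm:main}
Let $k,q\ge1$ be integers, let $\eps>0$, and let $G$ be $\eps$-far from being $k$-colorable. If $S$ is a uniformly random set of $q$ vertices of $G$, then
\[
 \Pr\bigl[G[S]\text{ is $k$-colorable}\bigr]\le 2(2k)^k e^{-\eps q/4}.
\]
In particular, $G[S]$ is non-$k$-colorable with probability at least $2/3$ whenever
\[
 q\ge\frac4\eps\bigl(k\log(2k)+\log6\bigr),
\]
and so $S_k(\eps)=O(\frac k\eps\log k)$ for $k\ge2$, with an absolute implied constant.
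\end{theorem}

The explicit sample size in \cite[Theorem~1.1]{Xu} is at least $\frac{16}{\eps}(k+1)\log(16k)$, which is more than four times the threshold above. Theorem~\ref{thm:main} therefore contains both the asymptotic and the explicit statement of that result.

Several ingredients of our proof are known. We keep a list of available colors at each vertex, branch on a vertex all of whose colors would shorten many neighboring lists, and measure progress by the total length of the lists. These ideas are due to Alon and Krivelevich~\cite{AK}, and they also underlie Xu's palette process. Letting the degree threshold decrease, and charging each discarded vertex the threshold at which it was discarded, is the idea of Xu's reconstruction lemma \cite[Lemma~4.1]{Xu}. Bounding the number of independent sets by induction on the vertices, in place of running the Kleitman--Winston algorithm, appears in work of Buci\'c, Fox and Pham~\cite{BFP}. Our contribution is the induction hypothesis (Lemma~\ref{lem:main}), in which the threshold appears as a penalty for uncolored vertices.

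\section{Notation and conventions}

Graphs are finite and simple, logarithms are natural, and $[k]=\{1,\dots,k\}$. In Theorem~\ref{thm:main}, $G$ has $n\ge1$ vertices, and the sample is all of $V(G)$ when $q>n$. We may assume $\eps<1/2$, since otherwise no graph is $\eps$-far.

Let $H$ be a graph, possibly with no vertices. A \emph{list assignment} $L$ gives each vertex $v$ a set $L(v)\subseteq[k]$, which may be empty. Its total length is $\lambda(L):=\sum_v|L(v)|$. A \emph{partial $L$-coloring} colors some of the vertices, each from its own list, and need not be proper. An edge is \emph{monochromatic} if both of its ends are colored and their colors agree. For an integer $d\ge0$, define
\[
 f_d(H,L):=\min\bigl(\#\{\text{monochromatic edges}\}+d\cdot\#\{\text{uncolored vertices}\}\bigr),
\]
where the minimum is over all partial $L$-colorings of $H$.

A vertex $v$ is \emph{$d$-heavy} if each color in $L(v)$ belongs to the lists of at least $d$ neighbors of $v$. In particular, a vertex with an empty list is $d$-heavy.

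\section{A completion lemma}

When no vertex is heavy, coloring a vertex is cheaper than paying its penalty, so the penalty can be lowered for free.

\begin{lemma}\label{lem:completion}
If $d\ge1$ and no vertex is $d$-heavy, then $f_d(H,L)\le f_{d-1}(H,L)$.
\end{lemma}

\begin{proof}
Take a partial $L$-coloring attaining $f_{d-1}(H,L)$. Give each uncolored vertex $v$, in turn, a color from $L(v)$ that belongs to the lists of at most $d-1$ of its neighbors. Each step creates at most $d-1$ monochromatic edges. At the end there are no uncolored vertices and at most $f_{d-1}(H,L)$ monochromatic edges.
\end{proof}

\section{The penalty inequality}

Fix $p\in(0,1)$. Let $R$ contain each vertex of $H$ independently with probability $p$, and let $\pi(H,L)$ be the probability that all of $H[R]$ can be properly colored from the lists $L$.

\begin{lemma}\label{lem:main}
For every graph $H$, every list assignment $L$ and every integer $d\ge0$,
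\begin{equation}\label{eq:main}
 \pi(H,L)^d\le(2k)^{\lambda(L)}\,e^{-pf_d(H,L)/2}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|V(H)|+d$. If $d=0$, then $f_0(H,L)=0$ and \eqref{eq:main} is trivial. Let $d\ge1$, and write the right-hand side of \eqref{eq:main} as $B^d$ with $B>0$.

\medskip\noindent\textbf{Case 1: no vertex is $d$-heavy.}
By the induction hypothesis and Lemma~\ref{lem:completion},
\[
 \pi(H,L)^d\le\pi(H,L)^{d-1}\le(2k)^{\lambda(L)}e^{-pf_{d-1}(H,L)/2}\le B^d.
\]

\noindent\textbf{Case 2: some vertex $v$ is $d$-heavy.}
Let $L_0$ be the restriction of $L$ to $H-v$. For $i\in L(v)$, obtain $L_i$ from $L_0$ by removing the color $i$ from the lists of the neighbors of $v$. In a proper coloring of $H[R]$ from $L$, either $v\notin R$, or $v\in R$ and $v$ has some color $i\in L(v)$ that its neighbors avoid. Hence
\begin{equation}\label{eq:branch}
 \pi(H,L)\le(1-p)\,\pi(H-v,L_0)+p\sum_{i\in L(v)}\pi(H-v,L_i).
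\end{equation}
For each $j\in\{0\}\cup L(v)$, a partial $L_j$-coloring of $H-v$ is also a partial $L$-coloring of $H$ with $v$ uncolored, so
\[
 f_d(H-v,L_j)\ge f_d(H,L)-d.
\]
Also $\lambda(L_0)\le\lambda(L)$, and $\lambda(L_i)\le\lambda(L)-d$ for $i\in L(v)$ because $v$ is $d$-heavy. Applying the induction hypothesis and taking $d$th roots, we get
\[
 \pi(H-v,L_0)\le e^{p/2}B,
 \qquad
 \pi(H-v,L_i)\le\frac{e^{p/2}B}{2k}\quad(i\in L(v)).
\]
Since $|L(v)|\le k$, inequality \eqref{eq:branch} gives $\pi(H,L)\le(1-p/2)\,e^{p/2}B\le B$.
\end{proof}

\section{Sampling upper bound}

It remains to take $d=n$ and pass to a sample of fixed size.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $q>n$, then $G[S]=G$ is not $k$-colorable. So let $q\le n$, put $p:=q/(2n)$, and give every vertex the list $L(v)=[k]$. Then $\lambda(L)=kn$.

Completing a partial coloring of $G$ arbitrarily adds fewer than $n$ monochromatic edges per uncolored vertex. The completed coloring has at least $\eps n^2$ monochromatic edges, since deleting them leaves a $k$-colorable graph. Thus $f_n(G,L)\ge\eps n^2$, and Lemma~\ref{lem:main} with $d=n$ yields
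\[
 \Pr\bigl[G[R]\text{ is $k$-colorable}\bigr]=\pi(G,L)\le(2k)^ke^{-p\eps n/2}=(2k)^ke^{-\eps q/4}.
\]

Since $\mathbb E|R|=q/2$, Markov's inequality gives $\Pr[|R|\le q]\ge1/2$. Conditioned on $|R|=r\le q$, the set $R$ is distributed as a uniformly random $r$-subset of $S$. Subgraphs of $k$-colorable graphs are $k$-colorable, so
\[
 \Pr\bigl[G[R]\text{ is $k$-colorable}\bigr]\ge\tfrac12\Pr\bigl[G[S]\text{ is $k$-colorable}\bigr].
\]
The two displays give the bound $2(2k)^ke^{-\eps q/4}$, which is at most $1/3$ once $\eps q/4\ge k\log(2k)+\log6$.
\end{proof}

\section{Concluding remarks}

The proof in \cite{Xu} runs a process on the sample and establishes its invariants. It then rebuilds a coloring of $G$ in layers, using running minima and summation by parts, and shows that the process can be replayed from a subset of the sample. Lastly, it counts encodings of the sample by blocks, in order to avoid a factor $\binom qt$ for the positions of $t$ pivots. Here the penalty does the work of the layers. The replay and the encoding disappear because $v$ is chosen without looking at the sample: the probability $p$ that $v$ is sampled multiplies the branching in \eqref{eq:branch} directly, so positions are never counted.

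The argument also applies to constraint satisfaction problems over the alphabet $[k]$ with one constraint on each pair of variables. Count violated constraints in place of monochromatic edges. Call $v$ $d$-heavy if each $i\in L(v)$ conflicts with a listed value of at least $d$ other variables, and form $L_i$ by deleting the conflicting values. The proofs are otherwise unchanged, so the bound of Theorem~\ref{thm:main} holds for the satisfiability of the sample whenever every assignment violates at least $\eps n^2$ constraints. Blais and Seth~\cite{BS2} obtained sample size $\tilde O(k/\eps)$ in this setting.

Kushnir and Shapira~\cite{KS} conjecture that $S_k(\eps)=\Theta(\log k/\eps)$. Our proof does not narrow the remaining gap of a factor $k$, which enters through the initial total length $\lambda(L)=kn$.

\section*{Statement on AI usage}

The proof and the text of this paper were produced by Claude, an AI system.

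\end{document}
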